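\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theo}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Secrecy Capacity of Less Noisy Broadcast Channels\\ with an Eavesdropper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider secure broadcasting to $K$ receivers which, together with an eavesdropper, form a less noisy chain. Ekrem and Ulukus showed that superposition coding attains the secrecy capacity region when every link between consecutive legitimate receivers is degraded. We determine exactly which sets of links can be relaxed from degraded to less noisy. First, for a more noisy eavesdropper, one link can be relaxed, and it must be one of the two lowest. Second, for an eavesdropper that is degraded with respect to every receiver, the link between the two weakest receivers and any one other link can be relaxed, and no more. Both statements give new capacity regions for arbitrary $K$. The negative part of the second holds even without an eavesdropper. In particular, superposition coding is strictly suboptimal for some less noisy broadcast channel with four receivers, although it is known to be optimal for two and three.
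\end{abstract}

\section{Introduction}

The secrecy capacity of a channel with one legitimate receiver was found by Wyner \cite{Wyner} for a degraded eavesdropper and by Csisz\'ar and K\"orner \cite{CK} in general. With several legitimate receivers, most capacity results assume that the receivers are ordered. Two orders are commonly used: degradedness, and the weaker less noisy order of K\"orner and Marton \cite{KM}. This paper asks where the first can be replaced by the second.

Ekrem and Ulukus \cite[Theorem 1]{EU} found the secrecy capacity region for $K$ degraded receivers and a more noisy eavesdropper. The case of a degraded eavesdropper also appears in \cite{BMK,CW}. For $K=2$, Benammar and Piantanida \cite{BP} allowed the receivers to be only less noisy, provided that the eavesdropper is degraded with respect to the stronger one. Their result needs no order between the eavesdropper and the weaker receiver.

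The coding scheme of \cite{EU} works for any less noisy chain, so it is natural to expect that degradedness can be dropped altogether. Without an eavesdropper, this is true for two receivers \cite{KM} and for three, by Nair and Wang \cite{NW}. Reference \cite{NW} also treats $K$ receivers that can be interleaved with a degraded chain of virtual receivers. The case $K\ge4$ is left open there and in \cite[Chapter 5]{EGK}, and we know of no later resolution. Our contributions are as follows.

\begin{enumerate}
\item For every $K$, we find all sets of links that may be merely less noisy without invalidating the formula of \cite{EU} (Theorem~\ref{T1}). This gives a new class of channels with known secrecy capacity region. It also shows that degradedness cannot be dropped altogether, even for $K=2$.
\item We give the corresponding classification for a degraded eavesdropper (Theorem~\ref{T2}). Its positive part is new even without an eavesdropper.
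\item We show that superposition coding does not achieve the capacity region of the less noisy broadcast channel with four or more receivers (Corollary~\ref{C2}).
\end{enumerate}

Our converse proves subadditivity of weighted sum rates, as in \cite{GGNY}. It uses virtual receivers as in \cite{NW} (see also \cite{GN}), but runs two chains of them at once. Our counterexamples show that two channel uses do better than one. This strategy was applied to degraded message sets in \cite{NY} and to Marton's bound in \cite{HLL}. Like \cite{HLL}, we first find a gain at a fixed input distribution and then enlarge the channel to remove that restriction. Our constructions are analytic and use no numerical optimization.

\section{Less Noisy Multi-receiver Wiretap Channels}

All alphabets are finite and logarithms are natural. For channels $A,B$ with input $X$, write $A\sqsubseteq B$ if $A$ is a stochastically degraded version of $B$. Write $A\preceq B$ if $I(V;A)\le I(V;B)$ whenever $V\to X\to(A,B)$. The first relation implies the second. The defining inequality of $\preceq$ also holds conditionally on any $U$ with $(U,V)\to X\to(A,B)$. Both orders are preserved by products of channels; for $\preceq$, exchange the outputs one at a time. Finally, $A\preceq B$ if and only if $H(B)-H(A)$ is concave in the input distribution \cite{vD}.

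We study memoryless channels $\cB=p(y_1,\ldots,y_K,z|x)$ with
\begin{equation}\label{chain}
Z=:Y_0\preceq Y_1\preceq\cdots\preceq Y_K .
\end{equation}
The pair $(Y_k,Y_{k+1})$ is called \emph{link} $k$. For $\cN\subseteq\{0,\ldots,K-1\}$, the channel has \emph{type} $\cN$ if $Y_k\sqsubseteq Y_{k+1}$ for every $k\notin\cN$. Thus $\cN$ lists the links that are allowed to be merely less noisy.

A stochastic encoder maps independent uniform messages $W_0,\ldots,W_K$ of rates $R_0,\ldots,R_K$ to $X^n$. Receiver $k$ must decode $(W_0,W_k)$ with vanishing error probability, and we require $I(W_0,\ldots,W_K;Z^n)=o(n)$. This is equivalent to the secrecy requirement of \cite{EU}. The closure of the set of achievable rate tuples is the secrecy capacity region $\cC$.

For a Markov chain $U_1\to\cdots\to U_{K-1}\to U_K=X$, with $U_0$ constant, put
\[
r_k=I(U_k;Y_k|U_{k-1})-I(U_k;Z|U_{k-1})\ge0 .
\]
The \emph{superposition region} $\cR$ is the closure of the set of nonnegative tuples that satisfy, for some such chain,
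\begin{equation}\label{region}
R_0+\sum_{k=1}^{\ell}R_k\le\sum_{k=1}^{\ell}r_k=\sum_{k=1}^{\ell}I(U_k;Y_k|U_{k-1})-I(U_\ell;Z),\qquad \ell=1,\ldots,K .
\end{equation}
Theorem 1 of \cite{EU} states that $\cC=\cR$ for channels of type $\{0\}$. Our first result settles every type. Sufficiency is proved in Appendix~\ref{AppA} and necessity in Appendix~\ref{AppB}.

\begin{Theo}\label{T1}
Let $K\ge2$ and $\cN\subseteq\{0,\ldots,K-1\}$. Then $\cC=\cR$ for every channel of type $\cN$ if and only if $\cN\subseteq\{0\}$ or $\cN\subseteq\{1\}$.
\end{Theo}

In particular, (\ref{region}) is the secrecy capacity region whenever $Z\sqsubseteq Y_1\preceq Y_2\sqsubseteq\cdots\sqsubseteq Y_K$. For two receivers, the same proofs also account for the nonadjacent pair $(Z,Y_2)$.

\begin{Cor}\label{C1}
Let $Z\preceq Y_1\preceq Y_2$. Then $\cC=\cR$ if at least one of
\[
Y_1\sqsubseteq Y_2,\qquad Z\sqsubseteq Y_2,\qquad Z\sqsubseteq Y_1
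\]
holds. Without any of them, $\cC$ can be strictly larger than $\cR$, even for four input letters.
\end{Cor}

The first case is due to \cite{EU} and the second to \cite{BP}. The third case and the counterexample are new.

\begin{Remark}
All our results turn on one four-term expression. Let $C\preceq D$ be outputs of one channel use and $C'\preceq D'$ outputs of another, with dependent inputs. Then
\[
I(D;D')-I(C;D')-I(D;C')+I(C;C')
\]
is nonnegative if at least one of the two pairs is degraded. It can be negative otherwise.
\end{Remark}

\section{Channels with a Degraded Eavesdropper}

We now assume, in addition to (\ref{chain}), that $Z\sqsubseteq Y_k$ for every $k$. This includes constant $Z$, which is the broadcast channel without secrecy. More links can now be relaxed. The proof is again in Appendices~\ref{AppA} and~\ref{AppB}.

\begin{Theo}\label{T2}
Let $K\ge2$ and $\cN\subseteq\{1,\ldots,K-1\}$. The following are equivalent.
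\begin{enumerate}
\item $\cC=\cR$ for every channel of type $\cN$ with $Z\sqsubseteq Y_k$ for all $k$.
\item $\cC=\cR$ for every channel of type $\cN$ with $Z$ constant.
\item $\cN$ contains at most one index larger than $1$.
\end{enumerate}
\end{Theo}

\begin{Remark}
For $K=3$ the last condition always holds. Hence (\ref{region}) is the secrecy capacity region of every three-receiver less noisy channel with a degraded eavesdropper, which extends the main result of \cite{NW}. For constant $Z$, the interleaving condition of \cite{NW} covers type $\{1,K-1\}$, whereas Theorem~\ref{T2} covers type $\{1,j\}$ for every $j$. It is noted in \cite{NW} that four-receiver channels of type $\{2\}$ need not be interleavable.
\end{Remark}

\begin{Cor}\label{C2}
For every $K\ge4$, there is a less noisy broadcast channel $Y_1\preceq\cdots\preceq Y_K$ whose private-message capacity region strictly contains the superposition region
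\[
R_k\le I(U_k;Y_k|U_{k-1}),\qquad k=1,\ldots,K .
\]
\end{Cor}

\section{Conclusions}

For each pattern of degraded and less noisy links, we decided whether superposition coding is always optimal, both for a more noisy and for a degraded eavesdropper. Where it is not, we show that coding over pairs of channel uses is strictly better, but we do not give a single-letter formula for $\cC$. The counterexamples with three and four receivers have large alphabets and small gaps, and we have not tried to optimize either. Eavesdroppers that are not more noisy than all receivers are not treated here.

\appendix
\section{Proofs of Sufficiency}\label{AppA}

For weights $\lambda_1\ge\cdots\ge\lambda_K\ge0$, let $F_\lambda(\cB)=\sup\sum_k\lambda_kr_k$, the supremum being over all chains. With $f_k(U)=H(Y_k|U)-H(Z|U)$, we have
\begin{equation}\label{levels}
\sum_{k=1}^K\lambda_kr_k=\lambda_1f_1(U_0)+\sum_{k=1}^{K-1}\big[\lambda_{k+1}f_{k+1}(U_k)-\lambda_kf_k(U_k)\big]-\lambda_Kf_K(X).
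\end{equation}
We call the $k$th bracket \emph{level} $k$. We may and do assume that $U_k$ contains $U_{k-1}$ for $k<K$.

\subsection{Achievability}\label{ach}

We check that the scheme of \cite{EU} needs only (\ref{chain}). Fix a chain and $\delta>0$.

\emph{Codebook and encoding.} Generate a random $K$-layer superposition codebook $\mathsf C$. Layer $k$ carries a message index of rate $[r_k-\delta]^+$ and a uniformly chosen dummy index of rate $\tilde R_k=[I(U_k;Z|U_{k-1})-\delta]^+$. Fill the layers in order with the bits of $W_0,W_1,\ldots,W_K$, and pad with random bits. Under (\ref{region}), and up to a rate loss of $K\delta$, the messages $W_0,\ldots,W_\ell$ fit in the first $\ell$ layers.

\emph{Decoding.} The total rate of layer $k$ is zero or less than $I(U_k;Y_k|U_{k-1})$. The latter is at most $I(U_k;Y_\ell|U_{k-1})$ for $\ell\ge k$. So receiver $\ell$ can decode layers $1,\ldots,\ell$ successively.

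\emph{Equivocation.} Let $W$ and $\tilde W$ collect the message and dummy indices. Given $W$, the eavesdropper can decode $\tilde W$ successively. By Fano's inequality,
\begin{align*}
I(W;Z^n|\mathsf C)&=I(W,\tilde W;Z^n|\mathsf C)-H(\tilde W)+H(\tilde W|W,Z^n,\mathsf C)\\
&\le nI(X;Z)-n\sum_k\tilde R_k+o(n)\le nK\delta+o(n).
\end{align*}
Selecting a codebook and letting $\delta\to0$ slowly gives $\cR\subseteq\cC$.

\subsection{Converse}

\begin{Lem}\label{L1}
If $F_\lambda(\cB^n)\le nF_\lambda(\cB)$ for all $n$ and $\lambda$, then $\cC=\cR$.
\end{Lem}

\begin{proof}
Given a good code, take $U_k=(W_0,\ldots,W_k)$ for $1\le k<K$ as a chain for $\cB^n$. Fano's inequality and secrecy give $r_1\ge n(R_0+R_1)-o(n)$ and $r_k\ge nR_k-o(n)$ for $k\ge2$. For $k=K$ this also uses $I(X^n;Y_K^n|W_0,\ldots,W_K)\ge I(X^n;Z^n|W_0,\ldots,W_K)$. Hence $\lambda_1R_0+\sum_{k\ge1}\lambda_kR_k\le F_\lambda(\cB)$.

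Now consider the vectors $s\in\mathbb R^K$ with $s_\ell\le\sum_{k\le\ell}r_k$ for all $\ell$ and some chain for $\cB$. This set is closed downward. It is convex, because a time-sharing variable can be put into $U_1$, which can only increase $r_1$. Its support function in a direction $\mu\ge0$ is $F_\lambda(\cB)$ with $\lambda_k=\sum_{\ell\ge k}\mu_\ell$. So its closure contains the vector of left-hand sides of (\ref{region}).
\end{proof}

Each class in our results is closed under products. It therefore suffices to prove
\begin{equation}\label{sub}
F_\lambda(\cB\times\cB')\le F_\lambda(\cB)+F_\lambda(\cB')
\end{equation}
for two channels in the same class. Primes refer to $\cB'$. For $U\to(X,X')\to$ outputs, define
\[
[D-C,\,D'-C']=I(D;D'|U)-I(C;D'|U)-I(D;C'|U)+I(C;C'|U).
\]

\begin{Lem}\label{L2}
If $C\sqsubseteq D$ and $C'\preceq D'$, or if $C\preceq D$ and $C'\sqsubseteq D'$, then $[D-C,D'-C']\ge0$.
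\end{Lem}

\begin{proof}
In the first case we may generate $C$ from $D$. The expression then equals $I(D;D'|U,C)-I(D;C'|U,C)$, which is nonnegative. The second case is symmetric.
\end{proof}

Fix a chain for $\cB\times\cB'$. The first term of (\ref{levels}) is subadditive, since $I(Y_1;Y_1')\ge I(Z;Y_1')\ge I(Z;Z')$. The last term is additive.

For the levels, let $T_1\sqsubseteq\cdots\sqsubseteq T_{K-1}$ be virtual outputs of $X$, generated in a physically degraded way, and let $T_1'\sqsubseteq\cdots\sqsubseteq T_{K-1}'$ be virtual outputs of $X'$. Then $(U_k,T_k')_k$ is a valid chain for $\cB$, and $(U_k,T_k)_k$ is a valid chain for $\cB'$. Put $q_k(Y)=[Y-T_k,Y'-T_k']$, evaluated at $U=U_k$. Then
\[
H(Y,Y'|U_k)=H(Y|U_k,T_k')+H(Y'|U_k,T_k)-q_k(Y)+I(T_k;T_k'|U_k).
\]
So level $k$ of the product equals the sum of level $k$ of these two chains, plus
\[
\lambda_kq_k(Y_k)-\lambda_{k+1}q_k(Y_{k+1})-(\lambda_k-\lambda_{k+1})q_k(Z).
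\]
Thus (\ref{sub}) follows if, for every $k$,
\begin{equation}\label{signs}
q_k(Y_k)\le0,\qquad q_k(Y_{k+1})\ge0,\qquad q_k(Z)\ge0 .
\end{equation}
We now choose the virtual outputs. In each case both sequences are ordered by degradedness, and every sign follows from Lemma~\ref{L2}.

\emph{Type $\{0\}$.} Take $(T_k,T_k')=(Y_{k+1},Z')$. Then $q_k(Y_{k+1})=q_k(Z)=0$, and $q_k(Y_k)=-[Y_{k+1}-Y_k,Y_k'-Z']\le0$.

\emph{Type $\{1\}$.} Take $(T_k,T_k')=(Y_{k+1},Y_1')$. Then $q_k(Y_{k+1})=0$, and $q_k(Z)=[Y_{k+1}-Z,Y_1'-Z']\ge0$ because $Z'\sqsubseteq Y_1'$. Also $q_k(Y_k)=-[Y_{k+1}-Y_k,Y_k'-Y_1']$. This is zero for $k=1$, and nonpositive for $k\ge2$ because link $k$ is degraded.

\emph{Type $\{1,j\}$ with $j\ge2$ and a degraded eavesdropper.} For $k\le j$, take $(T_k,T_k')=(Z,Y'_{\max(k,2)})$. Then $q_k(Z)=0$. Since $Z\sqsubseteq Y_\ell$, the quantity $q_k(Y_\ell)=[Y_\ell-Z,Y_\ell'-T_k']$ is nonpositive for $\ell=k$ and nonnegative for $\ell=k+1$. For $k>j$, take $(T_k,T_k')=(Y_{k+1},Y_j')$. Then $q_k(Y_{k+1})=0$, and
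\[
q_k(Y_k)=-[Y_{k+1}-Y_k,Y_k'-Y_j']\le0,\qquad q_k(Z)=[Y_{k+1}-Z,Y_j'-Z']\ge0 .
\]

\emph{$K=2$ and $Z\sqsubseteq Y_2$.} Take $(T_1,T_1')=(Z,Y_1')$. Then $q_1(Z)=q_1(Y_1)=0$, and $q_1(Y_2)=[Y_2-Z,Y_2'-Y_1']\ge0$.

This proves the positive parts of Theorems~\ref{T1} and~\ref{T2} and of Corollary~\ref{C1}.

\section{Proofs of Necessity}\label{AppB}

Call $\cB$ \emph{superadditive} if $F_\lambda(\cB^2)>2F_\lambda(\cB)$ for some $\lambda$. Every point of $\cR$ satisfies $\sum_{k\ge1}\lambda_kR_k\le F_\lambda(\cB)$. On the other hand, Appendix~\ref{ach} applied to $\cB^2$ achieves $(0,r_1,\ldots,r_K)/2$ for every chain for $\cB^2$. So a superadditive channel has $\cC\supsetneq\cR$, already with $R_0=0$. We construct three superadditive channels:
\begin{center}
\begin{tabular}{ll}
Appendix~\ref{ex2}: & $Z\preceq Y_1\preceq Y_2$;\\
Appendix~\ref{ex4}: & $Y_1\sqsubseteq Y_2\preceq Y_3\preceq Y_4$, with $Z$ constant;\\
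Appendix~\ref{ex3}: & $Z\sqsubseteq Y_1\sqsubseteq Y_2\preceq Y_3$.
\end{tabular}
\end{center}
Duplicating a receiver and its weight inserts a degraded link. It changes neither $F_\lambda(\cB)$ nor $F_\lambda(\cB^2)$, since the two layers merge by the chain rule. For every admissible $K$, these examples therefore give superadditive channels of type $\{0,1\}$, of type $\{j,j'\}$ with $2\le j<j'$ and $Z$ constant, and of type $\{j\}$ with $j\ge2$. Every set $\cN$ excluded by Theorem~\ref{T1} contains a set of the first or third kind. Every set excluded by Theorem~\ref{T2} contains one of the second kind. This proves all the negative statements, including Corollary~\ref{C2}.

Throughout, $\psi(z)=(1+z)\log(1+z)-z$, and
\[
\Phi(y)=\frac{\psi(\sqrt y)+\psi(-\sqrt y)}2=\sum_{n\ge1}\varphi_ny^n,\qquad \varphi_n=\frac1{2n(2n-1)} .
\]
Note that $\psi''(z)=1/(1+z)$ and $\frac{d^2}{dx^2}\Phi(sx^2)=s/(1-sx^2)$.

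\subsection{Two receivers}\label{ex2}

Let $Q(w,s)$ be the channel with input $\pm1$ that erases with probability $1-w$, and otherwise acts as a binary symmetric channel with crossover probability $(1-\sqrt s)/2$. For an input of mean $x$, its output entropy is a constant minus $w\Phi(sx^2)$. Take
\[
Q_1=Q(1/3,1/2),\qquad Q_2=Q(1,1/4),\qquad Q_3=Q(1/4,1).
\]
The second derivatives of $w\Phi(sx^2)$ for these channels satisfy
\[
\frac1{6-3x^2}\le\frac1{4-x^2}\le\frac1{4-4x^2},
\]
so $Q_1\preceq Q_2\preceq Q_3$. If the same uniform bit enters $Q(w,s)$ and $Q(w',s')$, the mutual information between the outputs is $ww'\Phi(ss')$. For this input,
\[
[Q_3-Q_2,\,Q_2-Q_1]=\sum_{n\ge1}\varphi_n\Big(\frac14-\frac1{4^n}\Big)\Big(\frac1{4^n}-\frac1{3\cdot2^n}\Big)=:-\kappa<0,
\]
because the first term is zero and all the others are negative.

Let $X=(X_a,X_b)\in\{\pm1\}^2$, and
\[
Y_2=(Q_3(X_a),Q_2(X_b)),\qquad Z=(Q_2(X_a),Q_1(X_b)).
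\]
Receiver 1 sees a fair coin and, according to its value, either $Y_2$ or $Z$. Then $Z\preceq Y_1\preceq Y_2$. For $\lambda=(2,1)$, every chain gives $2r_1+r_2=I(X;Y_2)-I(X;Z)$. This difference is concave in the input distribution and invariant under sign changes. So $F_\lambda(\cB)$ is its value at the uniform input.

For $\cB^2$, take $X,X'$ independent and uniform, and $U_1=(X_aX_b',X_bX_a')$. The first and last terms of (\ref{levels}) are additive. Each input is uniform given $U_1$, so the total is
\begin{align*}
2r_1+r_2&=2F_\lambda(\cB)+2I(Y_1;Y_1'|U_1)-I(Y_2;Y_2'|U_1)-I(Z;Z'|U_1)\\
&=2F_\lambda(\cB)-\tfrac12[Y_2-Z,Y_2'-Z']=2F_\lambda(\cB)+\kappa .
\end{align*}
The second equality averages over the two coins. The third holds because, given $U_1$, the pairs $(X_a,X_b')$ and $(X_b,X_a')$ are independent, and each contributes $-\kappa$ to the bracket.

\subsection{A reduction to signed measures}

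Fix $u\in(0,1]$. Let $\xi=(\xi_1,\xi_2)$ have independent zero-mean coordinates with values in $\{-u,1/u\}$, so that $\E\xi_i^2=1$. Denote its distribution by $p$ and its alphabet by $\mathcal S$. Put
\[
\Omega=[-u,1/u]^2,\qquad \mathcal T=\{t\in\mathbb R^2:1+t\cdot s\ge0\text{ for all }s\in\mathcal S\}.
\]
Since $t=\E[\xi(1+t\cdot\xi)]$, we have $\mathcal T\subseteq\Omega$. Write $\bar t=(t_2,t_1)$. All measures below have finite support, and $\|\mu\|$ is the total variation norm. For signed measures on $\mathcal T$, define
\[
\hat\mu(x)=\int\psi(t\cdot x)\,d\mu(t)\quad(x\in\Omega),\qquad \ip\mu\nu=\int\hat\mu(\bar t)\,d\nu(t).
\]
The form $\ip\cdot\cdot$ is bilinear and symmetric.

\begin{Prop}\label{P1}
Let $\eta>0$, and let $\beta_0$ and $\alpha_k,\beta_k$ $(1\le k<K)$ be positive measures on $\mathcal T$ such that:
\begin{enumerate}
\item[(i)] $\alpha_1\le\beta_1$, and for every $k$, $\beta_{k-1}\le\alpha_k$ and $\hat\beta_k-\hat\alpha_k$ is convex on $\Omega$;
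\item[(ii)] $\sum_{k\ge1}(\hat\beta_k-\hat\alpha_k)\ge\eta(\hat\alpha_1-\hat\beta_0)$ on $\Omega$;
\item[(iii)] $\Delta:=\eta\big(\ip{\alpha_1}{\alpha_1}-\ip{\beta_0}{\beta_0}\big)-\sum_{k\ge1}\big(\ip{\beta_k}{\beta_k}-\ip{\alpha_k}{\alpha_k}\big)>0$.
\end{enumerate}
Then there is a superadditive channel with $Z\sqsubseteq Y_1\sqsubseteq Y_2\preceq\cdots\preceq Y_K$. If $\beta_0=0$, then $Z$ is constant.
\end{Prop}

\begin{proof}
\emph{Step 1: component channels.} Let $\nu=\delta_{(u,0)}+\delta_{(0,u)}$. The Hessian of $\hat\nu$ is at least $u^2/2$ times the identity. Add $(k-1)\theta\nu$ to $\alpha_k$ and $k\theta\nu$ to $\beta_k$, with $\theta>0$ small enough to keep $\Delta>0$. Now each $\hat\beta_k-\hat\alpha_k$ is strongly convex, and (ii) holds with margin $\theta u^2|x|^2/4$.

For small $a>0$, let $Q_\mu$ be the channel with input $S\in\mathcal S$ that outputs $t$ with probability $a\mu(t)(1+t\cdot S)$ and erases otherwise. Put $b=1-a\|\mu\|$ and $v=-(a/b)\int t\,d\mu$, so that the erasure probability is $b(1+v\cdot S)$. If the input distribution $q$ has mean $x$, then
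\[
d_{Q_\mu}(x):=D(qQ_\mu\|pQ_\mu)=a\hat\mu(x)+b\,\psi(v\cdot x).
\]
The last term vanishes with its gradient at $0$ and has Hessian $O(a^2)$. Next, let $\iota(Q)$ be the mutual information between the outputs of two independent copies of $Q$ with inputs $\xi$ and $\bar\xi$. Since $\E[(1+t\cdot\xi)(1+t'\cdot\bar\xi)]=1+t\cdot\bar t'$,
\[
\iota(Q_\mu)=a^2\ip\mu\mu+O(a^3).
\]

Set $A_k=Q_{\alpha_k}$, $B_k=Q_{\beta_k}$ and $Z=B_0$. Fix $a$ so small that all erasure probabilities are at least $1/2$, each $d_{B_k}-d_{A_k}$ is convex, and
\begin{gather}
\sum_{k\ge1}(d_{B_k}-d_{A_k})\ge\eta(d_{A_1}-d_Z)\quad\text{on }\Omega,\label{dineq}\\
\Delta':=\eta\big(\iota(A_1)-\iota(Z)\big)-\sum_{k\ge1}\big(\iota(B_k)-\iota(A_k)\big)>0 .\label{gain}
\end{gather}
For each of these channels $Q$, and any $V\to S\to Q$,
\begin{equation}\label{ent}
H(Q|V)=\E\,\ell_Q(S)-\E\,d_Q(\E[S|V]),
\end{equation}
where $\ell_Q(s)=-\sum_yQ(y|s)\log(pQ)(y)$. Hence $A_k\preceq B_k$. By (i), further erasing gives $B_{k-1}\sqsubseteq A_k$ and $A_1\sqsubseteq B_1$. Replacing $A_k$ by the equivalent channel $(A_k,B_{k-1})$, we may assume that $B_{k-1}$ is a function of $A_k$. This changes neither $d$ nor $\iota$.

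\emph{Step 2: the broadcast channel.} Take weights
\[
\lambda_k=1+(K-k)\gamma+\eta\mathbf 1\{k=1\},
\]
where $\gamma>0$ will be small. Identify the outputs of the $A_k$ with elements of a finite cyclic group $G$, and let $m\ge2\lambda_1/\gamma$ be a large integer. The input is $X=(S,L_1,\ldots,L_K)$ with $L_k\in G^m$. Write $L^k=(L_1,\ldots,L_k)$. The eavesdropper observes $Z$, and receiver $k$ observes
\[
Y_k=(L^{k-1},B_{k-1},M_k),\qquad
M_k=\begin{cases}(J,\ L_k+A_k\mathbf e_J),&k<K,\\ L_K+N,&k=K.\end{cases}
\]
Here $J$ is an independent uniform index in $\{1,\ldots,m\}$, and adding $A_k\mathbf e_J$ means adding $A_k$ to coordinate $J$. The noise $N\in G^m$ is independent of everything else given $S$, and its distribution is chosen below. We have $Z\sqsubseteq Y_1$ and
\[
Y_k\sqsubseteq(L^k,A_k)\preceq(L^k,B_k)\sqsubseteq Y_{k+1}.
\]
The middle relation is a degradation for $k=1$. So the channel is ordered as claimed.

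\emph{Step 3: one channel use.} Take any chain and put $V_k=(U_k,L^k)$. Let $c_k$ be the logarithm of the alphabet size of $M_k$. Then $f_1(U_0)\le c_1$, and for $1\le k<K$,
\begin{align*}
H(Y_{k+1}|U_k)&\le c_{k+1}+H(L^k|U_k)+H(B_k|V_k),\\
H(Y_k|U_k)&\ge\log m+(1-1/m)H(L^k|U_k)+H(A_k|V_k),\\
H(Z|U_k)&\le\tfrac12H(L^k|U_k)+H(Z|V_k).
\end{align*}
For the second bound, note that $Y_k$ and the coordinate $L_{k,J}$ together determine $(J,L^k,A_k)$. Moreover, $Y_k$ reveals the other coordinates of $L_k$, so
\[
H(L_{k,J}|U_k,Y_k)\le\frac1m\sum_{j=1}^mH(L_{k,j}|U_k,L_{k,1},\ldots,L_{k,j-1})\le\frac1mH(L^k|U_k).
\]
The third bound holds because $Z$ can be generated by first erasing on an independent fair coin, which gives $I(L^k;Z|U_k)\le\frac12H(L^k|U_k)$.

Insert these bounds in (\ref{levels}). The coefficient of $H(L^k|U_k)$ is $\lambda_k/m-(\lambda_k-\lambda_{k+1})/2\le0$, so we drop these terms. Put $x_k=\E[S|V_k]$ and $h(s)=H(N|S=s)$. By (\ref{ent}),
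\begin{equation}\label{one}
\sum_k\lambda_kr_k\le\E[\Lambda(S)-\lambda_Kh(S)]+\sum_{k=1}^{K-1}\E\big[\lambda_kd_{A_k}-\lambda_{k+1}d_{B_k}-(\lambda_k-\lambda_{k+1})d_Z\big](x_k).
\end{equation}
Here $\Lambda$ is a fixed function on $\mathcal S$. It does not depend on the distribution of $N$, and $\max\Lambda-\min\Lambda$ does not depend on $m$. Each $h(s)$ can be given any value in $[0,m\log|G|]$. For large $m$ we can therefore choose $N$ so that $\Lambda-\lambda_Kh$ is a constant $\Gamma$.

The $V_k$ are nested, so $(x_k)$ is a martingale. At $\gamma=0$, Jensen's inequality bounds the last sum in (\ref{one}) by
\[
\E\Big[\eta(d_{A_1}-d_Z)-\sum_{k\ge1}(d_{B_k}-d_{A_k})\Big](x_1),
\]
which is nonpositive by (\ref{dineq}). Hence $F_\lambda(\cB)\le\Gamma+O(\gamma)$, with an implied constant independent of $m$.

\emph{Step 4: two channel uses.} First suppose that $S\sim p$, that the $L_k$ are independent, uniform and independent of $S$, and that $U_k=L^k$. Then all the entropy bounds in Step 3 are equalities, $H(L^k|U_k)=0$ and $x_k=0$. So $\sum_k\lambda_kr_k=\Gamma$.

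For $\cB^2$, take $(S,S')=(\xi,\bar\xi)$, take all $L_k,L_k'$ independent, uniform and independent of $\xi$, and let $U_k=(L^k,L'^k)$. Each use has the distribution just considered. Given $U_{k-1}$, the pair $(M_k,M_k')$ is uniform and independent of $(B_{k-1},B_{k-1}')$. Given $U_k$ with $k<K$, the output $Y_k$ is equivalent to $(J,A_k)$. Thus
\[
I(Y_k;Y_k'|U_{k-1})=\iota(B_{k-1}),\qquad I(Y_k;Y_k'|U_k)=\iota(A_k),\qquad I(Z;Z'|U_k)=\iota(Z).
\]
By (\ref{levels}) and (\ref{gain}),
\[
F_\lambda(\cB^2)\ge2\Gamma+\sum_{k=1}^{K-1}\big[\lambda_k\iota(A_k)-\lambda_{k+1}\iota(B_k)-(\lambda_k-\lambda_{k+1})\iota(Z)\big]=2\Gamma+\Delta'+O(\gamma).
\]
Choosing $\gamma$ small and then $m$ large completes the proof.
\end{proof}

\subsection{Four receivers and no eavesdropper}\label{ex4}

We apply Proposition~\ref{P1} with $K=4$, $\beta_0=0$, $u=10^{-3}$ and $\eta=10^{-2}$. Level 1 produces a gain in (iii), but satisfies (ii) only for $|x_1|\le u$. Level 2 moves all mass into the strip $0\le t_2\le u/2$ at little cost. Level 3 then repairs (ii) with a function of $x_1$ that is almost zero on the reflection of this strip.

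\emph{Level 1.} For $0<\rho\le u/4$, put $t_\pm=(\pm\rho,1)$, $t_0=(1/u,0)$, $w=32\rho^2u^2$, and
\[
\alpha_1=\delta_{t_+},\qquad\beta_1=\delta_{t_+}+2\eta\,\delta_{t_-}+\eta w\,\delta_{t_0}.
\]
All points $(\pm\rho,\tau)$ with $0\le\tau\le1$ lie in $\mathcal T$, as does $t_0$.

On $[-1/2,\infty)$ we have $\psi''\le2$. Hence $\psi(z)\le z^2$ and $\psi'(z)^2\le4\psi(z)$ there, and so $\psi(z+b)\le2\psi(z)+2b^2$ when $z,z+b\ge-1/2$. Since $t_\pm\cdot x\ge-1/2$ on $\Omega$,
\[
\psi(t_+\cdot x)\le2\psi(t_-\cdot x)+8\rho^2x_1^2 .
\]
Also, $\psi(z)\ge z^2/4$ for $|z|\le1$, so $w\psi(x_1/u)\ge8\rho^2x_1^2$ for $|x_1|\le u$. Therefore
\begin{equation}\label{lev1}
\hat\beta_1(x)-\hat\alpha_1(x)\ge\eta\hat\alpha_1(x)-8\eta\rho^2x_1^2\,\mathbf 1\{x_1>u\}.
\end{equation}

The relevant inner products are $t_\pm\cdot\bar t_\pm=\pm2\rho$, $t_0\cdot\bar t_\pm=1/u$ and $t_+\cdot\bar t_-=t_0\cdot\bar t_0=0$. Since $\log1001<7$, we have $w\psi(1/u)<0.2\rho^2$. Thus $\ip{\alpha_1}{\alpha_1}=\psi(2\rho)\ge\rho^2$, and
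\[
\ip{\beta_1}{\beta_1}-\ip{\alpha_1}{\alpha_1}=2\eta w\psi(1/u)+\eta^2\big[4\psi(-2\rho)+4w\psi(1/u)\big]<0.6\,\eta\rho^2 .
\]
So the terms of $\Delta$ from level 1 add up to more than $0.4\,\eta\rho^2$.

\emph{Two families of measures on the line.} For a signed measure $c$ on $[0,1]$, write $\hat c(y)=\int\psi(\tau y)\,dc(\tau)$, so that $\hat c''(y)=\int\tau^2(1+\tau y)^{-1}dc(\tau)$. Given a polynomial $P$, choose more than $\deg P$ distinct points $\tau_j\in(0,u/2]$, so small that $R(y)=\prod_j(1+\tau_jy)^{-1}$ lies in $[1/2,2]$ for $y\in[-1,2/u]$. By partial fractions, $PR$ is of the form $\hat c''$ with $c$ supported on the $\tau_j$. The same holds for $PR/(1+y)$, with one more atom of mass $P(-1)R(-1)$ at $\tau=1$.

First take $P(y)=\theta y^2(y+1/2)(2/u-y)^{2n}$, with $\theta>0$ such that $P(-1)R(-1)=-1$. Then $\theta\le4(2/u+1)^{-2n}$. On $[-2u,2/u]$, the function $PR/(1+y)$ is nonnegative, and it tends to zero uniformly as $n\to\infty$. It is $O(y^{-2})$ at infinity, so the corresponding measure has zero first moment. Add an atom at $0$ to make the total mass zero. For large $n$ we obtain a measure $c=\tilde c-\delta_1$, with $\tilde c$ supported in $[0,u/2]$, such that
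\begin{equation}\label{cprop}
\int dc=\int\tau\,dc=0,\qquad \hat c''\ge0\text{ on }[-2u,2/u],\qquad \hat c''(0)=0,\qquad\hat c(1/u)\le1 .
\end{equation}
Fix this $c$. It does not depend on $\rho$.

Next take $P(y)=(4y/(3u))^{2n}$, and let $\hat g''=PR$. Then $g$ is supported in $[0,u/2]$, and $\hat g$ is convex and nonnegative on $[-u,1/u]$. As $n\to\infty$, $\hat g\to0$ uniformly on $[0,u/2]$. For $u\le y\le1/u$ and large $n$,
\begin{equation}\label{gprop}
\hat g(y)\ge\frac{(4/3)^{2n}\,y^2}{2(2n+1)(2n+2)}\ge y^2 .
\end{equation}

\emph{Level 2.} Let $\sigma=\delta_\rho+2\eta\delta_{-\rho}$, so that $\beta_1=\sigma\otimes\delta_1+\eta w\delta_{t_0}$. Write $\tilde c=\tilde c^+-\tilde c^-$, and put
\[
\alpha_2=\beta_1+\sigma\otimes\tilde c^-,\qquad\beta_2=\sigma\otimes\tilde c^++\eta w\delta_{t_0},\qquad e=\beta_2-\alpha_2=\sigma\otimes c .
\]
Let $r_\pm=1\pm\rho x_1\in[3/4,5/4]$. The difference $\psi(\pm\rho x_1+\tau x_2)-r_\pm\psi(\tau x_2/r_\pm)$ is affine in $\tau$. By (\ref{cprop}),
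\[
\hat e(x)=r_+\hat c(x_2/r_+)+2\eta\,r_-\hat c(x_2/r_-).
\]
This is a sum of perspectives of a convex nonnegative function, so it is convex and nonnegative on $\Omega$.

The cost of level 2 in $\Delta$ is $\ip e{\alpha_2+\beta_2}$. At an atom $t=(\pm\rho,\tau)$ we have $\hat e(\bar t)=o(\rho^2)$ as $\rho\to0$, because $\hat c''(0)=0$. The total mass of these atoms does not depend on $\rho$. The atom $t_0$ contributes
\[
2\eta w(1+2\eta)\hat c(1/u)\le128u^2\eta\rho^2 .
\]
Fix $\rho$ so small that the cost is below $0.1\,\eta\rho^2$.

\emph{Level 3.} Put $\alpha_3=\beta_2+g^-\otimes\delta_0$ and $\beta_3=\beta_2+g^+\otimes\delta_0$. Then $\hat\beta_3(x)-\hat\alpha_3(x)=\hat g(x_1)$ is convex, and its value at $\bar t$ is $\hat g(t_2)$. The atoms of $g^\pm\otimes\delta_0$ have $t_2=0$ and cost nothing. The atoms of $\beta_2$ have $t_2\in[0,u/2]$. So the cost of level 3 is at most $2\|\beta_2\|\max_{[0,u/2]}\hat g$, which is below $0.1\,\eta\rho^2$ for large $n$.

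Condition (i) holds by construction. Condition (ii) follows from (\ref{lev1}), (\ref{gprop}) and the nonnegativity of $\hat e$ and $\hat g$. Finally, $\Delta>0.2\,\eta\rho^2>0$.

\subsection{Three receivers}\label{ex3}

We apply Proposition~\ref{P1} with $K=3$ and $u=1$. For $0<s<1$ and $i=1,2$, let $\delta^i_s$ be the average of the point masses at $\pm\sqrt s$ on the $i$th axis. Then
\[
\hat\delta^i_s(x)=\Phi(sx_i^2),\qquad\ip{\delta^1_s}{\delta^2_{s'}}=\Phi(ss'),\qquad\ip{\delta^i_s}{\delta^i_{s'}}=0 .
\]

\emph{A measure with negative square.} Let $0<\omega\ll\epsilon\ll1$ and $R(y)=\prod_{j=1}^3(1-j\omega y)^{-1}$. Define
\[
H_1(y)=\frac{y^2(1-y)R(y)}{1-\epsilon y},\qquad H_2(y)=\frac{y^3R(y)}{(1-\epsilon y)(1-2\epsilon y)} .
\]
Expand in partial fractions as $H_i(y)=\sum_se_i(s)\,s/(1-sy)$, and let $e=\sum_{i,s}e_i(s)\delta^i_s$. For fixed $\epsilon$ and $\omega\to0$, the residues give the following.
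\begin{itemize}
\item The masses $e_1(\epsilon)$ and $e_2(\epsilon)$ are negative, and $e_2(2\epsilon)$ is positive. All three stay bounded.
\item The remaining masses are $e_1(j\omega)=O(\omega^{-3})$ and $e_2(j\omega)=O(\omega^{-2})$, for $j=1,2,3$.
\end{itemize}
Let $m_{i,n}=\sum_se_i(s)s^n$, which is the coefficient of $y^{n-1}$ in $H_i$. Then
\[
\hat e(x)=\Psi_1(x_1^2)+\Psi_2(x_2^2),\qquad\Psi_i(y)=\sum_{n\ge1}\varphi_nm_{i,n}y^n .
\]
The second derivative of $\Psi_i(x^2)$ is $H_i(x^2)\ge0$, so $\hat e$ is convex. Uniformly in the parameters, $\Psi_1(y)=O(y^3)$ and $\Psi_2(y)=O(y^4)$. Let $\Psi_i^0$ be the limit of $\Psi_i$ as $\omega\to0$. Since $R\ge1$ on $[0,1]$, we have $\Psi_i\ge\Psi_i^0$ there.

As $\omega,\epsilon\to0$, we have $H_1\to y^2-y^3$ and $H_2\to y^3$ uniformly on the complex disc $|y|\le2$. Hence
\begin{equation}\label{neg}
\ip ee=2\sum_{n\ge1}\varphi_nm_{1,n}m_{2,n}\longrightarrow-2\varphi_4=-\frac1{28}.
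\end{equation}

\emph{A tangent minorant.} We claim that for small $\epsilon$ there are positive numbers $a_i,b_i=O(\epsilon)$ such that
\begin{equation}\label{tan}
a_i\Phi(y/2)-b_iy\le\Psi_i^0(y)\quad\text{on }[0,1],\qquad\text{with equality at }y=\epsilon .
\end{equation}
Put $v(y)=\Psi_i^0(y)/y$ and $h(y)=\Phi(y/2)/y$, and note that $h,h'>0$ on $[0,1]$. The function $v$ is analytic and bounded on $|y|<2$, uniformly in $\epsilon$. Its leading term is $\varphi_3y^2$ or $\varphi_4y^3$. So there are $y_0,v_0>0$, independent of $\epsilon$, such that $v'/h'$ is increasing on $[0,y_0]$ and $v\ge v_0$ on $[y_0,1]$. The latter uses that $\Psi_i^0$ is increasing.

Set $a_i=v'(\epsilon)/h'(\epsilon)=O(\epsilon)$. The function $v-a_ih$ is negative at $0$, decreases on $[0,\epsilon]$ and increases on $[\epsilon,y_0]$. It is positive on $[y_0,1]$ for small $\epsilon$. Its minimum is therefore attained at $\epsilon$. Calling this minimum $-b_i$ proves the claim.

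\emph{The chain.} Split the negative part of $e$ as $\beta_0+\zeta$, where $\beta_0$ consists of the atoms with $s=\epsilon$ and $\zeta$ of those with $s\le3\omega$. Define
\begin{gather*}
\pi=\sum_ia_i\delta^i_{1/2},\qquad\chi=\sum_i\frac{2b_i}\omega\delta^i_\omega,\\
\alpha_1=\beta_0+\pi/\eta,\qquad\beta_1=\alpha_1+\chi,\qquad\alpha_2=\beta_1+\zeta,\qquad\beta_2=\alpha_2+e .
\end{gather*}
These measures are positive and satisfy (i). Condition (ii) reads $\hat\chi+\hat e\ge\hat\pi$. It follows from (\ref{tan}), since $2\Phi(\omega y)/\omega\ge y$.

Expanding (iii) as $\eta\to\infty$ gives
\[
\Delta=2\ip{\pi-\chi-e}{\beta_0}-\ip\chi\chi-2\ip e{\chi+\zeta}-\ip ee+O(1/\eta).
\]
Now let $\omega\to0$. The first term tends to $0$ by the equality in (\ref{tan}). Next, $\ip\chi\chi\to4b_1b_2=O(\epsilon^2)$. Finally,
\[
\ip e{\chi+\zeta}=O(\omega^{-3})\Psi_2(3\omega)+O(\omega^{-2})\Psi_1(3\omega)=O(\omega).
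\]
By (\ref{neg}), letting $\eta\to\infty$, then $\omega\to0$, and then $\epsilon\to0$ gives $\Delta\to1/28$. So (iii) holds for suitable parameters. This completes the proofs of Theorems~\ref{T1} and~\ref{T2}.

\end{document}
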